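# Splits reconstruction on paths: W[SAT]-hardness and the exponent k − 2

Claude

*Autonomous unpublished manuscript*

## Abstract

Gaspers, Liedloff, Stein and Suchan proved that reconstructing a vertex-weighted path from its splits is strongly NP-complete. They solved the problem in time $O(kn^{k+3})$ for $k$ distinct weights and asked whether it is fixed-parameter tractable in $k$. We show that it is W[SAT]-hard, and hence W[t]-hard for every $t$, even when the parameter is the largest weight. We also give a randomized $\tilde O(n^{k-2})$ algorithm for every fixed $k\ge3$. Finally, we prove that the exponent $k-2$ can be lowered for some $k\ge4$ if and only if the pseudopolynomial algorithm for exact-weight paths in acyclic digraphs can be improved by a power of the target. Such an improvement would also beat exhaustive search by an exponential factor for the satisfiability of arbitrary Boolean formulas.

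## 1. Introduction

Let the vertices of a path carry positive integer weights. Deleting an edge leaves two subpaths, and the *split* of the edge is the smaller of their total weights.

> **WSR₂.** Given a multiset of $n\ge 2$ weights and a multiset of $n-1$ integers, can the weights be arranged on a path whose multiset of splits is the given one?

Let $k$ be the number of distinct weights and $\Delta$ the largest weight, so $k\le\Delta$. In DNA mapping, the same problem is called the error-free Simplified Partial Digest Problem.

### Previous results

The main theorem of Gaspers, Liedloff, Stein and Suchan [11] states that WSR₂ is strongly NP-complete. Błażewicz and Kasprzak [6] had proved strong NP-hardness of the search version in the DNA formulation.

For few distinct weights, the best bounds we know of are $O(n^{2k})$, by Błażewicz et al. [5], and $O(kn^{k+3})$ [11]. Fixed-parameter tractability in $k$ is posed as an open problem in [11]. Fellows, Gaspers and Rosamond [10] proved W[1]-hardness for a more general problem. We know of no earlier parameterized hardness result for WSR₂ itself.

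### New results

Strong NP-completeness says that the problem is hard when the weights are polynomially bounded. Our first theorem shows that it stays hard when the largest weight is the parameter.

**Theorem 1.** WSR₂ is W[SAT]-hard parameterized by $\Delta$, and therefore also parameterized by $k$. Moreover, for every $\varepsilon>0$ it is NP-complete on instances with $\Delta\le n^\varepsilon$.

Thus the answer to the question of [11] is negative unless the whole W-hierarchy collapses to FPT.

In the next theorems, arithmetic on input numbers has unit cost, and $\tilde O$ hides factors polylogarithmic in $n$ for fixed $k$.

**Theorem 2.** For every fixed $k\ge3$, WSR₂ with at most $k$ distinct weights, of any size, can be decided in expected time $\tilde O(n^{k-2})$. The algorithm rejects every no-instance and accepts a yes-instance with probability at least $1-n^{-2}$. It is deterministic for $k=3$.

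In **Exact Path**, we are given an acyclic digraph with $m$ arcs, nonnegative integer arc weights, two nodes and a target $T\ge1$. The question is whether some path from the first node to the second has weight exactly $T$. Dynamic programming solves this in time $O(mT)$.

**Theorem 3.** For bounded-error randomized algorithms, the following are equivalent.

- **(a)** For some $k\ge4$ and $\varepsilon>0$, WSR₂ with at most $k$ distinct weights can be solved in time $O(n^{k-2-\varepsilon})$.
- **(b)** For some $\delta>0$, Exact Path can be solved in time $T^{1-\delta}m^{O(1)}$.

They imply both of the following.

- **(c)** For some $\delta>0$, Subset Sum with $m$ items and target $T$ can be solved in time $T^{1-\delta}m^{O(1)}$.
- **(d)** For some $\delta>0$, satisfiability of Boolean formulas of size $s$ with $N$ variables can be decided in time $2^{(1-\delta)N}s^{O(1)}$.

So if any one of (b), (c), (d) is false, then $k-2$ is the optimal exponent for every $k\ge4$. For each $k$, the implications to (c) and (d) each need only one fixed set of weights. For example, an $O(n^{2-\varepsilon})$ algorithm for the weights $\{2,3,115,131\}$ would give (c).

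Lower bounds of this kind have usually been stated under the (Strong) Exponential Time Hypothesis. A refutation of the Exponential Time Hypothesis has recently been announced [12]. Our theorems are unconditional algorithms and reductions, and they use neither hypothesis. In particular, (d) concerns formulas of arbitrary size and depth.

## 2. A graph formulation

Let $\Omega$ be the total weight, and sort the splits as $s_1\le\dots\le s_{n-1}$. We may assume $0<s_1$ and $s_{n-1}\le\Omega/2$, since otherwise the answer is no. Put
$$t_{-1}=t_0=0,\qquad t_i=s_i\quad(1\le i<n),\qquad t_n=\Omega-s_{n-1}.$$
The *gaps* are $g_i=t_i-t_{i-1}\ge0$ for $0\le i\le n$.

Let $W$ be a set of $k\ge 3$ positive integers that contains all the weights. Let $\mu\in\mathbb Z^W$ list their multiplicities, which may be zero. Write $e(x)\in\mathbb Z^W$ for the unit vector of $x$ if $x\in W$, and put $e(x)=0$ otherwise. For $\nu\in\mathbb Z^W$, define
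$$\operatorname{cnt}\nu=\sum_{w\in W}\nu_w,\qquad \operatorname{wt}\nu=\sum_{w\in W}w\,\nu_w .$$

Define an acyclic digraph $G$ on the nodes $0,\dots,n$. A pair $(i,j)$ with $i<j$ is an arc if its *span*
$$t_j-t_{i-1}=g_i+\dots+g_j$$
and all the gaps $g_{i+1},\dots,g_{j-1}$ belong to $W$. The *label* of this arc is
$$\lambda(i,j)=e(t_j-t_{i-1})-e(g_j).$$
The label $\lambda(P)$ of a path $P$ is the sum of its arc labels. Finally, put $\gamma=\sum_{j=1}^n e(g_j)$.

**Lemma 4.** For every $0$–$n$ path $P$ in $G$, the vector $\gamma+\lambda(P)$ is nonnegative and has count $n$ and weight $\Omega$. The instance is a yes-instance if and only if $\gamma+\lambda(P)=\mu$ for some such path.

*Proof.* An arrangement of the weights cuts $[0,\Omega]$ into $n$ pieces, and a cut at $x$ has split $\min(x,\Omega-x)$. So we must colour each index $1\le i<n$ either *left*, meaning a cut at $s_i$, or *right*, meaning a cut at $\Omega-s_i$. The piece lengths must then be the given weights.

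Give $-1$ and $0$ different colours, and give $n$ the colour opposite to that of $n-1$. For $1\le j\le n$, let $p(j)$ be the largest smaller index with the same colour as $j$. The $n$ pieces have lengths $t_j-t_{p(j)}$, where $j=n$ gives the piece between the left cuts and the right cuts.

Call $j$ a *switch* if $j-1$ and $j$ have different colours. The switches can form any subset of $\{0,\dots,n\}$ containing $0$ and $n$. If $j\ge1$ is not a switch, its piece has length $g_j$. If $j\ge1$ is a switch and $i$ is the preceding switch, its piece has length $t_j-t_{i-1}$.

Hence all piece lengths lie in $W$ exactly when the switches form a path $P$ in $G$. In that case their multiplicity vector is $\gamma+\lambda(P)$. ∎

**Lemma 5.** Let $P$ be a $u$–$v$ path with $h$ arcs, and let $C=\{j: u<j\le v,\ g_j\notin W\}$. Then $\|\lambda(P)\|_\infty\le h$ and
$$\operatorname{cnt}\lambda(P)=|C|,\qquad \operatorname{wt}\lambda(P)=t_{v-1}-t_{u-1}+\sum_{j\in C}g_j .$$
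In particular, for fixed $u$ and $v$, any $k-2$ coordinates of $\lambda(P)$ determine the other two.

*Proof.* For a single arc $(i,j)$, only $j$ can belong to $C$, and the bound and both formulas follow from the definition of the label. Now sum over the arcs. The two equations determine any two unknown coordinates because the elements of $W$ are distinct. ∎

An arc cannot pass over a zero gap. Hence each node has at most two outgoing and two incoming arcs of each span. So $G$ has $O(kn)$ arcs, and binary search constructs it in time $O(kn\log n)$.

## 3. The main reduction

A *switching program* of dimension $d$ consists of:

- $J$ *tracks* $0,\dots,J-1$, one of which is the final track $f$;
- a list of $m\ge1$ *moves* $(u_i,v_i,a_i)$, where $u_i,v_i$ are tracks and $a_i\in\mathbb Z_{\ge0}^d$;
- a target $b\in\mathbb Z_{\ge0}^d$.

A *run* starts on track $0$ and goes through the list in order. It may ignore any move. If it is on track $u_i$, it may instead take move $i$, which brings it to track $v_i$. It must end on track $f$. The program is *feasible* if the vectors of the moves taken by some run sum to $b$. For $J=1$ this is $d$-dimensional Subset Sum.

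For $d\ge2$, define
$$Q=8(J+1),\qquad \theta=(d-1)Q,\qquad D=8\theta,\qquad D_i=D-iQ\quad(0\le i<d),$$
$$W(J,d)=\{2,3\}\cup\{D_i+3:0\le i<d\}.$$
This set has $d+2$ elements. Note that $\theta\ge Q\ge16$ and $7\theta=D_{d-1}\le D_i\le D_0=8\theta$.

**Theorem 6.** Consider a switching program of dimension $d\ge2$ whose move vectors and target have entries at most $A$, where $A\ge1$. In time $(dJm)^{O(1)}A$ one can construct an instance of WSR₂ that is a yes-instance if and only if the program is feasible. Its weights lie in $W(J,d)$, and its number $n$ of vertices satisfies $m\le n\le(dJm)^{O(1)}A$.

We will build the splits from a set of points that are almost all odd. The long weights $D_i+3$ are odd, so an interval of such a length must have one of the rare even points as an endpoint. We place the even points so that the long intervals can only trace runs of the program.

### 3.1 Making the entries positive

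Let $\mathbf 1$ be the all-ones vector. Replace each $a_i$ by $(m+1)a_i+\mathbf 1$, append $m$ moves $(f,f,\mathbf 1)$, and replace $b$ by $(m+1)b+m\mathbf 1$.

A run now takes at most $2m$ moves. Reducing modulo $m+1$ shows that it reaches the new target exactly when it takes $m$ moves and its original vectors sum to the original target. Any original run can be padded to $m$ moves, so feasibility is unchanged. From now on, all move vectors have positive entries.

### 3.2 Tracks and detours

We use two kinds of *steps* along the number line:

- the *stride* $S_i$, of length $D_i$, for $0\le i<d$;
- the *skip* $K$, of length $2D+2$.

Modulo $D$, the stride $S_i$ subtracts $iQ$ and a skip adds $2$. Define words of steps, called *loops*, by
$$L_0=K^{Q/2}S_1,\qquad L_i=S_i^{c_i}\quad(1\le i<d),$$
where $c_i$ is the least positive integer with $D\mid c_i\,iQ$. Then $c_i\le8(d-1)$ and $c_{d-1}=8$. The total length $\operatorname{len}(L_j)$ of every loop is a multiple of $D$.

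Track $j$ is represented by the nonnegative integers congruent to $8j$ modulo $D$. Consider a move from $u$ to $v$ with vector $(\alpha_0,\dots,\alpha_{d-1})$. Its *detour* starts at a position of track $u$ and follows the word
$$S_{d-1}^4\;K^{4(J-u)}\;L_0^{\alpha_0-1}\Big(\prod_{i=1}^{d-2}L_i^{\alpha_i}\Big)L_{d-1}^{\alpha_{d-1}-1}\;K^{4(v+1)}\;S_1\;S_{d-1}^4. \tag{1}$$
Its positions modulo $D$ are as follows.

| Part of the word | Positions modulo $D$ |
|---|---|
| first four strides | $7\theta+8u,\ 6\theta+8u,\ 5\theta+8u,\ 4\theta+8u$ |
| $K^{4(J-u)}$ | increase to $4\theta+8J$ |
| each $L_0$ | increase to $4\theta+2Q-8$, then return to $4\theta+8J$ |
| each $L_i$ with $i\ge1$ | stay congruent to $8J$ modulo $Q$, and end at $4\theta+8J$ |
| $K^{4(v+1)}S_1$ | increase to $4\theta+Q+8v$, then go to $4\theta+8v$ |
| last four strides | $3\theta+8v,\ 2\theta+8v,\ \theta+8v,\ 8v$ |

So the detour ends on track $v$. Call its positions other than the two ends *inner*. Since $8u,8v\le Q-16$ and $Q\le\theta$, the table gives the following property.

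> **(∗)** Every inner position $x$, except the first two and the last two, satisfies $x\equiv8J\pmod Q$ or $x\bmod D\in[3\theta,\,6\theta-8]$.

Place the detours in the order of the moves. The first starts at the first position of its starting track. Each later one starts at the first position of its starting track that is more than $3D$ beyond the end of the previous detour. Let $Z$ be the first position of track $f$ beyond the last detour.

The *sites* are the track positions in $[0,Z]$ and the inner positions of the detours. All sites are even. A *successor* of a site is the next site along its track or along a detour through it. Thus the start of a detour has two successors, and every other site has at most one.

A site is a *skip site* if the step leaving it is a skip. All other sites, including all track sites, are *plain*. The *reach* of a plain site $z$ is the set of numbers $z+D_i$. The reach of a skip site $z$ is the set of numbers $z+D_i$ and $z+D_i+D_j$.

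**Lemma 7.** Any two sites are at least $8$ apart. If a site $z'$ is at distance less than $8$ from the reach of a site $z$, then $z'$ is a successor of $z$.

*Proof.* The numbers $0$, $D_i$ and $D_i+D_j$ are multiples of $Q$ and lie within $2\theta$ of $D\mathbb Z$. Call a pair of sites *harmless* if their difference is at distance at least $8$ from $Q\mathbb Z$, or at distance at least $2\theta+8$ from $D\mathbb Z$. A harmless pair violates neither assertion, in either order. There are four cases.

*Two track sites.* If they are on different tracks, they are harmless. On the same track their difference is a nonzero multiple of $D$. This is within $8$ of some $D_i$ only if it equals $D$, and then one site is a successor of the other.

*Two sites of one detour, including its ends.* All steps have length at least $7\theta$. If $z$ is plain, the sites of the detour after the next one are at least $14\theta\ge D+8$ beyond $z$. If $z$ is a skip site, they are more than $2D+7\theta$ beyond $z$.

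*Inner sites of different detours.* They are more than $3D$ apart.

*An inner site $x$ and a track site $y$ that is not an end of the detour of $x$.* We have $y\bmod D\in\{0,8,\dots,Q-16\}$. If $x\equiv8J=Q-8\pmod Q$, the pair is harmless. If $x\bmod D\in[3\theta,6\theta-8]$, then $(x-y)\bmod D\in[2\theta+16,\,6\theta-8]$, and again the pair is harmless.

By (∗), it remains to consider
$$x\in\{z_0+7\theta,\ z_0+14\theta,\ z_1-14\theta,\ z_1-7\theta\},$$
where $z_0$ and $z_1$ are the start and end of the detour. Here both $x$ and $y$ are plain. The site $x$ is congruent modulo $Q$ to the corresponding end, so the pair is harmless unless $y$ is on the track of that end.

In that case $x-y$ is congruent to $\pm\theta$ or $\pm2\theta$ modulo $8\theta$. A violation requires $|x-y|\in\{0,7\theta,8\theta\}$. This happens only for $(x,y)=(z_0+7\theta,z_0)$ or $(z_1-7\theta,z_1)$, and both are excluded. ∎

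### 3.3 The splits

Start with the odd integers in $[-3,Z]$ and make these changes:

- at each plain site $z$, delete $z-1,z+1$ and insert $z$;
- at each skip site $z$, delete $z-3,z-1,z+1$ and insert $z-2,z$.

Call the resulting set of points $X$. Since sites are at least $8$ apart, the consecutive points around a site are
$$z-3,\ z,\ z+3\quad\text{(plain site)},\qquad z-5,\ z-2,\ z,\ z+3\quad\text{(skip site)},$$
except that $X$ stops at the plain site $Z$. Consecutive points differ by $2$ or $3$. Every even point is $z$ or $z-2$ for a site $z$.

List $X$ as $-3=x_0<\dots<x_{n-1}=Z$. Set $t_i=x_i+3$ for $0\le i<n$, and set $t_n=t_{n-1}$. The splits are $t_1,\dots,t_{n-1}$, and the total weight will be $\Omega=2(Z+3)$. Form the graph $G$ with $W=W(J,d)$.

The only arcs of span $2$ or $3$ are $(0,1)$ and $(n-1,n)$. Replacing an initial subpath $0,1,j$ by $0,j$ does not change the label. Neither does replacing a final subpath $i,n-1,n$ by $i,n$. So we need only consider $0$–$n$ paths in which every span is one of the $D_i+3$.

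Such a path is the same thing as a *chain*, by which we mean a sequence of intervals such that:

- every interval has both endpoints in $X$ and has length $D_i+3$ for some $i$;
- the first interval starts at $-3$ and the last ends at $Z$;
- each later interval starts at the point of $X$ immediately before the end of the previous interval.

The label of a chain is the sum of $e(\text{length})$ over its intervals, minus the sum of $e(\text{overlap})$ over consecutive pairs of intervals.

A *route* is a sequence of sites from $0$ to $Z$, each a successor of the one before. Assign labels to steps by
$$\lambda(S_i)=e(D_i+3)-e(3),\qquad \lambda(K)=2e(D+3)-2e(2),$$
and extend this additively to words. The label of each step has count $0$ and weight equal to the length of the step.

**Lemma 8.** Chains correspond bijectively to routes. The label of a chain is $e(3)$ plus the sum of the labels of the steps of its route.

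*Proof.* Suppose an interval of a chain ends at a site $z\ne Z$. We determine all possible continuations. The first interval starts at $-3$, so it behaves as a continuation from the plain site $0$.

*Suppose $z$ is plain.* The next interval starts at $z-3$ and ends at an even point $z+D_i$. This point is $z'$ or $z'-2$ for a site $z'$. By Lemma 7, $z'$ is a successor of $z$, so $z'=z+D_j$ for some $j$. All the $D_i$ are multiples of $Q>2$, so $i=j$ and the interval ends at $z'$. It has length $D_i+3$ and overlap $3$, so it contributes $\lambda(S_i)$.

*Suppose $z$ is a skip site.* Its only successor is $z+2D+2$. The next interval starts at $z-2$ and ends at $y=z+D_i+1$ for some $i$. By Lemma 7, every site is at distance at least $8$ from $z+D_i$. Hence $y-2$ and $y$ are consecutive points of $X$. Also $y<Z$, so the chain continues.

The following interval starts at $y-2$ and ends at an even point $z+D_i+D_j+2$. This point is $z'$ or $z'-2$ for a site $z'$, and Lemma 7 gives $z'=z+2D+2$. Thus $D_i+D_j\in\{2D,2D-2\}$, which forces $i=j=0$. The interval therefore ends at $z'$. Both intervals have length $D+3$ and overlap $2$, so together they contribute $\lambda(K)$.

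Conversely, the intervals just described exist for every step of a route. The extra term $e(3)$ appears because the first interval has no overlap. ∎

### 3.4 The multiplicities

A route follows tracks and takes some of the detours, in order. So routes correspond exactly to runs of the program.

Outside its loops, the word (1) contains the steps of $S_{d-1}^8=L_{d-1}$, one further stride $S_1$, and $Q/2+4(v-u)$ skips. Its step counts are therefore those of $\prod_jL_j^{\alpha_j}$, with the number of skips changed by $4(v-u)$. Along a run, these changes telescope to $4f$.

Suppose the vectors of a run sum to $(y_0,\dots,y_{d-1})$. The steps of its route are then those of $y_j$ copies of $L_j$ for each $j$, together with $4f$ skips and some strides $S_0$. The number of strides $S_0$ is determined by the total length $Z$. By Lemma 8, the label is
$$\lambda_0+\sum_{j=0}^{d-1}y_j\psi_j, \tag{2}$$
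where
$$\psi_j=\lambda(L_j)-\frac{\operatorname{len}(L_j)}{D}\,\lambda(S_0),\qquad
\lambda_0=e(3)+4f\,\lambda(K)+\frac{Z-4f(2D+2)}{D}\,\lambda(S_0).$$
These are integer vectors, because $D$ divides $\operatorname{len}(L_j)$ and $Z\equiv8f\pmod D$.

The vectors $\psi_j$ are linearly independent. Only $\psi_0$ is nonzero at the weight $2$. Among $\psi_1,\dots,\psi_{d-1}$, only $\psi_i$ is nonzero at the weight $D_i+3$.

Define
$$\mu=\gamma+\lambda_0+\sum_{j=0}^{d-1}b_j\psi_j.$$
The pair $(\operatorname{cnt},\operatorname{wt})$ equals $(n-1,Z+3)$ for $\gamma$, equals $(1,Z+3)$ for $\lambda_0$, and equals $(0,0)$ for each $\psi_j$. So $\mu$ has count $n$ and weight $2(Z+3)=\Omega$. By (2) and linear independence, some $0$–$n$ path has label $\mu-\gamma$ if and only if the program is feasible.

If $\mu\ge0$, output the splits together with the weight multiplicities $\mu$. This is correct by Lemma 4. If $\mu$ has a negative entry, Lemma 4 shows that the program is infeasible. In that case output the no-instance with $n$ weights equal to $2$ and all splits equal to $1$.

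Finally, $D=O(dJ)$ and each loop has length $O((J+d)D)$. Hence $Z\le(dJm)^{O(1)}A$, also after the change in Section 3.1. This bounds the size and the construction time. Every detour contributes its own points, so $n\ge m$. This proves Theorem 6. ∎

## 4. Proofs of Theorems 1 and 3

### 4.1 From formulas to switching programs

We use Barrington's theorem [3], combined with Spira's formula balancing [13], in the following form. From a Boolean formula of size $s$, one can compute in polynomial time a branching program with five states and $\ell=s^{O(1)}$ layers. Each layer reads one variable and, according to its value, applies one of two maps to the current state. The formula is true exactly when the layers take a designated start state to a designated accepting state.

A run cannot remember the values it has used. We enforce consistency with a sum of squares. This is Behrend's convexity idea [4], which was used in reductions to $k$-SUM and Subset Sum in [2, 1].

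**Lemma 9.** Let the variables of a formula of size $s$ be divided into $q$ groups of at most $\log_2B$ variables each, where $B$ is a power of two. For some $\ell=s^{O(1)}$, one can construct in time polynomial in $s,q,B$ a switching program that is feasible if and only if the formula is satisfiable. It has $10$ tracks, dimension $q+2$ and $O((\ell+q)B)$ moves. Every move vector, every run sum and the target are bounded coordinatewise by
$$(2\ell B,\ \dots,\ 2\ell B,\ 2\ell B^2,\ \ell+q).$$

*Proof.* Take the branching program above. Let layer $r$ read a variable of group $j(r)$, and let $\ell_j$ be the number of layers that read group $j$. View each $y\in\{0,\dots,B-1\}$ as an assignment to a group.

The tracks are pairs (state, parity). The moves are listed in $\ell+q$ rounds, and every move of round $r$ goes from the parity of $r-1$ to the parity of $r$. So a run takes at most one move per round. Runs start at the start state with even parity, and end at the accepting state with the parity of $\ell+q$. All vector entries not specified below are zero.

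- In round $r\le\ell$, there is a move for every state and every $y$. It changes the state as layer $r$ does under the assignment $y$. Its vector has $y$ in coordinate $j(r)$, has $y^2$ in coordinate $q+1$, and has $1$ in coordinate $q+2$.
- In round $\ell+j$, there is a move from the accepting state to the accepting state for every $z\in\{0,\dots,B-1\}$. Its vector has $\ell_j(B-z)$ in coordinate $j$, has $\ell_j(B^2-z^2)$ in coordinate $q+1$, and has $1$ in coordinate $q+2$.

The target is $(\ell_1B,\dots,\ell_qB,\ \ell B^2,\ \ell+q)$. The stated bounds are immediate. A satisfying assignment gives a run that reaches the target, by always using the true value of each group.

Conversely, suppose a run reaches the target. By the last coordinate, it takes a move in every round. Let its chosen values be $y_1,\dots,y_\ell,z_1,\dots,z_q$. The other coordinates give
$$\sum_{r:\,j(r)=j}y_r=\ell_jz_j\quad(1\le j\le q),\qquad \sum_ry_r^2=\sum_j\ell_jz_j^2 .$$
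Expanding the square gives $\sum_r(y_r-z_{j(r)})^2=0$. So the run follows the branching program on the single assignment $(z_1,\dots,z_q)$, and that assignment is accepted. ∎

### 4.2 Proof of Theorem 1

The defining complete problem for W[SAT] asks whether a Boolean formula $F$ has a satisfying assignment with exactly $q$ true variables, where $q$ is the parameter [9].

Let the variables be $x_0,\dots,x_{N-1}$, with $N\ge2$ and $1\le q\le N$. Introduce $q$ numbers $z_1,\dots,z_q$ of $\lceil\log_2N\rceil$ bits each. Replace every occurrence of $x_v$ by $\bigvee_j[z_j=v]$, and add the conditions that the $z_j$ are distinct and smaller than $N$. The new formula has polynomial size. It is satisfiable exactly when $F$ has a satisfying assignment with $q$ true variables.

Apply Lemma 9 with $B=2^{\lceil\log_2N\rceil}<2N$, and then apply Theorem 6. This takes polynomial time and gives an equivalent instance with weights in $W(10,q+2)$. Hence
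$$\Delta\le704(q+1)+3,$$
which proves W[SAT]-hardness.

For the second assertion, membership in NP is clear. An instance of Exact Cover on $d\ge2$ elements is a one-track program with $0/1$ vectors and target $\mathbf 1$. Add moves with zero vectors until $m\ge(128d)^{1/\varepsilon}$. Theorem 6 then gives an equivalent instance with $\Delta\le128d\le n^\varepsilon$. ∎

### 4.3 Proof of Theorem 3

Exact Path and one-dimensional switching programs are equivalent, with the same target and a polynomial change in size. Given a digraph, use its nodes as tracks and list its arcs in topological order of their tails. Given a program, create a node $(u,i)$ for each track $u$ and each $0\le i\le m$. Add arcs $(u,i-1)\to(u,i)$ of weight $0$ and arcs $(u_i,i-1)\to(v_i,i)$ of weight $a_i$.

**(a) ⇒ (b).** Let $d=k-2\ge2$, and assume $\varepsilon\le1$. We split numbers into digits, a standard way to pass from Subset Sum to its vector version (compare [7]).

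Take a one-dimensional program with target $T$, and delete the moves whose value exceeds $T$. Put $B=\lfloor T^{1/d}\rfloor+1$. Replace each value by the vector of its $d$ digits in base $B$. A run has original sum $T$ exactly when its vector sum is some $b\in\{0,\dots,mB-1\}^d$ with $\sum_jb_jB^j=T$.

There are at most $m^{d-1}$ such vectors $b$. Indeed, the earlier coordinates determine each coordinate modulo $B$, and they determine the last coordinate exactly.

For each $b$, Theorem 6 gives an instance with at most $k$ distinct weights and at most $(Jm)^{O(1)}B$ vertices. Solve all these instances by (a), repeating each call $O(\log(m+1))$ times to control the error. The total time is
$$(Jm)^{O(1)}B^{d-\varepsilon}=(Jm)^{O(1)}T^{1-\varepsilon/d}.$$
This argument uses (a) only for the weight set $W(J,d)$.

**(b) ⇒ (a).** Suppose Exact Path can be solved in time $O(T^{1-\delta}m^c)$. Build $G$ and choose $k-2$ elements $w_0,\dots,w_{k-3}$ of $W$. Give the arc $(i,j)$ the positive weight
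$$\sum_{r=0}^{k-3}\bigl(\lambda(i,j)_{w_r}+2(j-i)\bigr)(4n)^r .$$
The weight of a $0$–$n$ path $P$ has the base-$4n$ digits $\lambda(P)_{w_r}+2n\in[n,3n]$. Let $T$ be the number with the digits $(\mu-\gamma)_{w_r}+2n\in[n,3n]$.

Then $P$ has weight $T$ exactly when $\gamma+\lambda(P)$ agrees with $\mu$ in the chosen coordinates. Both vectors have count $n$ and weight $\Omega$, so in that case they are equal. By Lemma 4, this solves WSR₂ in time
$$O\bigl(n\log n+n^{(k-2)(1-\delta)+c}\bigr),$$
which is $O(n^{k-3})$ for a sufficiently large fixed $k$.

**(b) ⇒ (c).** Subset Sum is the one-dimensional switching problem with one track.

**(b) ⇒ (d).** Suppose one-dimensional programs with ten tracks can be solved in time $O(T^{1-\delta}m^c)$. Increase $c$ if necessary so that the construction in Lemma 9 takes time $O((sqB)^c)$.

Fix a constant $q$ and apply Lemma 9 with $B=2^{\lceil N/q\rceil}$. Encode each vector as a single integer in mixed radix, with each radix one larger than the corresponding bound in the lemma. No run produces a carry, so feasibility is preserved. The resulting program has
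$$T\le s^{O(1)}2^{(1+2/q)N},\qquad m\le s^{O(1)}2^{N/q}.$$
It can be solved in time $s^{O(1)}2^{(1-\delta+(c+2)/q)N}$. Choosing $q\ge2(c+2)/\delta$ gives time $s^{O(1)}2^{(1-\delta/2)N}$. ∎

These proofs derive (c) from an algorithm for the fixed weight set $W(1,k-2)$, and (d) from one for $W(10,k-2)$. For $k=4$ these sets are $\{2,3,115,131\}$ and $\{2,3,619,707\}$.

## 5. Proof of Theorem 2

Fix $k\ge3$, and pad $W$ to exactly $k$ elements. By Lemma 5, the paths from $0$ to any one node have $O(n^{k-2})$ different labels. Direct dynamic programming on $G$ therefore takes deterministic time $O(n^{k-1})$. We now save another factor of $n$.

We use the following theorem of Bringmann, Fischer and Nakos [8, Theorem 1]. The convolution of two nonnegative integer vectors of length $U$ can be computed deterministically in time $O(t\operatorname{polylog}(UM))$, where $t$ is the number of nonzero output entries and $M$ is the largest output entry. By encoding vectors as integers, we can therefore compute the sumset of nonempty sets $Y,Y'\subseteq\mathbb Z^k$ with entries $O(n)$ in time $\tilde O(|Y+Y'|)$.

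### 5.1 Reduction to segments

Call $0$, $n$ and all nodes $j$ with $g_j\notin W$ *cut nodes*. No arc passes over a cut node, so every $0$–$n$ path visits all of them. A *segment* is an interval $[\alpha,\beta]$ between consecutive cut nodes, and its length is $\ell=\beta-\alpha$.

For each segment we will compute a set of labels of $\alpha$–$\beta$ paths in expected time $\tilde O(\ell^{k-2})$. These sets will have the following property.

> **(†)** For any fixed $0$–$n$ path $P$, with probability at least $1-n^{-2}$, the set of every segment contains the label of the part of $P$ in that segment.

Given these sets, compute their sumset along a balanced binary tree whose leaves are the segments in order. By Lemma 5, a tree node covering total length $\ell'$ holds at most $(2\ell'+1)^{k-2}$ labels. Since $k\ge3$, each of the $O(\log n)$ levels costs $\tilde O(n^{k-2})$.

Accept if the final set contains $\mu-\gamma$. Every computed vector is the label of an actual path, so Lemma 4 and (†) give Theorem 2. It remains to handle one segment.

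### 5.2 One segment, for k ≥ 4

Let $\Lambda_h(u,v)$ be the set of labels of $u$–$v$ paths whose entries have absolute value at most $h$. For every $u\in[\alpha,\beta)$,
$$|\Lambda_h(u,\beta)|\le(2h+1)^{k-2},\qquad \sum_{u<v<\beta}|\Lambda_h(u,v)|\le(2h+1)^{k-1}. \tag{3}$$
The first bound follows from Lemma 5. For the second, the same lemma shows that a label in $\Lambda_h(u,v)$ has count $0$ and weight $t_{v-1}-t_{u-1}$. The gaps inside the segment are positive, so this weight determines $v$. The sets in the sum are therefore disjoint sets of vectors of count $0$, and there are at most $(2h+1)^{k-1}$ such vectors.

We combine (3) with the random sampling of intermediate nodes used by Ullman and Yannakakis [14] and by Zwick [15]. Put
$$h_0=1,\qquad h_{j+1}=\lceil3h_j/2\rceil,\qquad p_j=\min\{1,\ 8\ln n/h_j\}.$$
Choose nested sets $H_0\supseteq H_1\supseteq\cdots$ of nodes of the segment. Every $H_j$ contains $\alpha$ and $\beta$. Each other node belongs to $H_j$ with probability $p_j$, independently of the other nodes. Note that $p_0=1$. (Rounding each $p_j$ up to a power of two affects only constant factors.)

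For $u<w$ in $H_j$, we compute a set $R_j(u,w)\subseteq\Lambda_{h_j}(u,w)$. Let $R_0(u,w)=\{\lambda(u,w)\}$ if $(u,w)$ is an arc, and let it be empty otherwise. For $u<w$ in $H_{j+1}$, put
$$R_{j+1}(u,w)=[-h_{j+1},h_{j+1}]^k\cap\Bigl(R_j(u,w)\ \cup\bigcup_{\substack{v\in H_j\\u<v<w}}\bigl(R_j(u,v)+R_j(v,w)\bigr)\Bigr).$$
At the first $j$ with $h_j\ge\ell$, return $R_j(\alpha,\beta)$.

**Correctness.** Fix $P$. Consider two nodes $u<w$ of $P$ in one segment that are $r\ge2$ arcs apart on $P$, and choose $j$ with $h_j<r\le h_{j+1}$. There are $2h_j-r+1\ge h_j/2$ nodes of $P$ strictly between them that are at most $h_j$ arcs from both. The probability that $H_j$ contains none of these nodes is at most
$$(1-p_j)^{h_j/2}\le n^{-4}.$$
There are at most $n^2$ pairs in all segments together. So with probability at least $1-n^{-2}$, such a node exists for every pair.

In that event, induction on $j$ shows that $R_j(u,w)$ contains the label of the part of $P$ from $u$ to $w$ whenever $u,w\in H_j$ are at most $h_j$ arcs apart on $P$. This proves (†).

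**Running time.** Store only nonempty sets, listed by each of their two endpoints, and form a sumset only when both summands are nonempty.

Consider a round with $h=h_j<\ell$ and $p=p_j$. Let $\pi_x$ be the probability that $x\in H_j$. The sumset for a triple $u<v<w$ is contained in $\Lambda_{2h}(u,w)$, which does not depend on the random choices. By independence and (3), the expected total size of the sumsets is at most
$$\sum_{u<v<w}\pi_u\pi_v\pi_w\,|\Lambda_{2h}(u,w)|
\le(2+p\ell)^2\Bigl(p\,(4h+1)^{k-1}+(4h+1)^{k-2}\Bigr)
=\tilde O(\ell^2h^{k-4}).$$
The same bound covers copying the sets $R_j(u,w)$. Since $k\ge4$ and $h<\ell$, it is $\tilde O(\ell^{k-2})$. There are $O(\log n)$ rounds, which gives the required running time.

### 5.3 One segment, for k = 3

Let $W=\{w_1<w_2<w_3\}$. We compute all labels of $\alpha$–$\beta$ paths deterministically in time $O(\ell)$. Apart from a possible direct arc, there are $O(1)$ choices for the first and last arcs. So it suffices to find the labels of $u$–$v$ paths for given nodes $\alpha<u\le v<\beta$.

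Put $\tau_i=t_{i-1}$, which is strictly increasing on the inner nodes of the segment, and put $\eta=w_2-w_1$. The span of an arc between inner nodes is a sum of at least two elements of $W$. Hence there are two kinds of such arcs.

- A *short* arc has span $w_2$. Its gaps all equal $w_1$, so it increases $\tau$ by exactly $\eta$.
- A *long* arc has span $w_3$. It increases $\tau$ by $w_3-w_1$ or $w_3-w_2$, and these are congruent modulo $\eta$.

Long arcs preserve order: if $(i,j)$ and $(i',j')$ are long and $i<i'$, then $j<j'$, because $t_j=\tau_i+w_3$.

The number $x$ of long arcs on a $u$–$v$ path is the $w_3$-coordinate of its label, so it determines the label by Lemma 5. Also $x(w_3-w_1)\equiv\tau_v-\tau_u\pmod\eta$. Hence all possible values of $x$ lie in one residue class modulo $\rho=\eta/\gcd(\eta,w_3-w_1)$.

**Claim.** Every member of this class between the smallest and largest possible values is possible.

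*Proof.* Let the paths $P$ and $P'$ have $x$ and $y$ long arcs, and let $x<z<y$ with $z\equiv x\pmod\rho$. Give each node of $P'$ a *rank* equal to the number of long arcs before it. Rank the nodes of $P$ in the same way, and then add $z-x$ to their ranks.

Fix $r$ with $z-x\le r\le z$. On each path, the $\tau$-values of the nodes of rank $r$ form a nonempty arithmetic progression with difference $\eta$. Both progressions lie in the class of $\tau_u+r(w_3-w_1)$ modulo $\eta$. So either they meet, or one lies entirely before the other.

Suppose they never meet. At rank $z-x$, the path $P$ contains $u$, so its progression comes first. Long arcs preserve order, so the same holds at every later rank up to $z$. But at rank $z$, the path $P$ contains $v$, the last node of both paths. This is a contradiction.

Hence some node has the same rank $r$ on both paths. Follow $P'$ to that node and then follow $P$. The resulting path has $r+(z-r)=z$ long arcs. ∎

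The smallest and largest values of $x$ are found by one pass through the segment. The claim then yields all labels in time $O(\ell)$. This completes the proof of Theorem 2. ∎

## References

1. A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. *ACM Trans. Algorithms* 18(1), 2022. arXiv:1704.04546.
2. A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. *ESA*, 2014.
3. D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. Syst. Sci.* 38:150–164, 1989.
4. F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32:331–332, 1946.
5. J. Błażewicz, E. Burke, M. Kasprzak, A. Kovalev, M. Y. Kovalyov. The simplified partial digest problem: enumerative and dynamic programming algorithms. *IEEE/ACM Trans. Comput. Biol. Bioinform.* 4(4):668–680, 2007.
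6. J. Błażewicz, M. Kasprzak. Combinatorial optimization in DNA mapping: a computational thread of the Simplified Partial Digest Problem. *RAIRO Oper. Res.* 39(4):227–241, 2005.
7. K. Bringmann, A. Dürr, K. Węgrzycki. Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for Bin Packing and multi-machine scheduling. arXiv:2603.12999, 2026.
8. K. Bringmann, N. Fischer, V. Nakos. Deterministic and Las Vegas algorithms for sparse nonnegative convolution. *SODA*, 2022. arXiv:2107.07625.
9. R. G. Downey, M. R. Fellows. *Parameterized Complexity*. Springer, 1999.
10. M. R. Fellows, S. Gaspers, F. A. Rosamond. Parameterizing by the number of numbers. *IPEC*, 2010. arXiv:1007.2021.
11. S. Gaspers, M. Liedloff, M. Stein, K. Suchan. Complexity of splits reconstruction for low-degree trees. *Discrete Appl. Math.* 180:89–100, 2015. arXiv:1007.1733.
12. OpenAI. The Exponential Time Hypothesis is false. Preprint, 25 October 2026.
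13. P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. *Proc. 4th Hawaii Int. Conf. on System Sciences*, 525–527, 1971.
14. J. D. Ullman, M. Yannakakis. High-probability parallel transitive-closure algorithms. *SIAM J. Comput.* 20(1):100–125, 1991.
15. U. Zwick. All pairs shortest paths using bridging sets and rectangular matrix multiplication. *J. ACM* 49(3):289–317, 2002.
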